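\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\CP{{{\mathbb C}{\rm P}}}
\def\Aut{{\rm Aut}}
\def\wt{{\rm wt}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\p{{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{On the cut-and-join equation for framed\\ purely real Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Kazarian--Lando--Natanzon equation for framed
simple purely real Hurwitz numbers. It rests on a single involution, which
reglues two sheets of a function along a real ray. No classification or
combinatorial encoding of real functions is needed.
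\end{abstract}

A meromorphic function on a Riemann surface with an antiholomorphic involution
is called real if it turns the involution into complex conjugation. When the
fixed points of the involution divide the surface into two halves, a choice of
one half is called a framing. Framed simple purely real Hurwitz numbers count
framed functions with prescribed behavior at the poles whose finite critical
values are given, real and simple.

For complex functions, the generating series of simple Hurwitz numbers obeys
the cut-and-join equation of Goulden and Jackson~\cite{GJ97}. Kazarian, Lando
and Natanzon~\cite{KLN} found the corresponding equation for framed real
functions and proved it in two ways. Both proofs first replace the whole
function by a combinatorial object, either a graph on a surface or a sequence
of partial matchings.

The equation, however, only describes the addition of one critical value~$c$,
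and this can be done without changing the function away from the ray
$[c,+\infty]$. Our goal is to derive the equation from this observation. We cut
two sheets along the ray and glue them back crosswise. This operation is its
own inverse, which gives the required bijection, and its effect on the preimage
of a large circle gives the operator. Apart from local properties of
holomorphic maps, we use only the Riemann--Hurwitz formula and the description
of the coverings of a punctured disc.

\section{Definitions and statement of the theorem}\label{sDef}

\subsection{Framed real functions}

Let $C$ be a compact Riemann surface, possibly disconnected or empty, and let
$\tau$ be an antiholomorphic involution of~$C$. Its fixed points are called
\emph{real}; they form a one-dimensional manifold~$C^\tau$. A \emph{real
function} is a holomorphic map $f:C\to\CP^1$, nonconstant on each component,
such that $f\circ\tau=\bar f$. A \emph{framing} of~$f$ is an open set
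$C^f\subset C$ such that
$$
C\setminus C^\tau=C^f\sqcup\tau(C^f).
$$
The closure $\overline{C^f}$ is an oriented surface with boundary~$C^\tau$, and
we give $C^\tau$ the boundary orientation. An \emph{isomorphism} of framed
functions is a biholomorphic map of their domains that respects the functions,
the involutions and the framings.

A real pole is \emph{positive} if $f$ increases as we approach the pole along
the oriented curve~$C^\tau$, and \emph{negative} otherwise. The
\emph{ramification type} of~$f$ is the triple of partitions
$\mu=(\kappa^+,\kappa^-,\lambda)$ listing the orders of the positive poles, of
the negative poles, and of the poles lying in~$C^f$. We put
$$
p_\mu=\prod_{k\in\kappa^+}p_k^+\prod_{k\in\kappa^-}p_k^-\prod_{k\in\lambda}q_k,
\qquad \wt(f)=\hbar^{\chi(C)}p_\mu,
$$
where $\chi$ is the Euler characteristic.

\subsection{Hurwitz numbers and their generating function}

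A critical value is \emph{simple} if its fiber contains exactly one critical
point and this point is nondegenerate. Fix real numbers $c_1<c_2<\cdots$. Let
${\cal F}_m$ be the class of framed functions whose finite critical values are
exactly $c_1,\dots,c_m$, all of them simple. Set
$$
H_m=\sum_{[f],\ f\in{\cal F}_m}\frac{\wt(f)}{|\Aut(f)|},
\qquad
H^{\R\circ}=\sum_{m=0}^\infty H_m\frac{u^m}{m!},
$$
where $[f]$ runs over isomorphism classes. At $\hbar=1$, the coefficient of
$p_\mu$ in $H_m$ is the disconnected \emph{framed simple purely real Hurwitz
number} $h^{\R\circ}_{m;\mu}$. The proof below also shows that these numbers
are finite and independent of the choice of the~$c_i$.

A finite critical point of $f\in{\cal F}_m$ is the only critical point in its
fiber, so it is real. Therefore two components of~$C$ exchanged by~$\tau$ are
unramified over~$\C$, and each has degree one. These are exactly the pairs of
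spheres admitted by a special convention in~\cite[Sec.~1.2]{KLN}. Thus
$H^{\R\circ}$ is the series studied there.

\begin{theorem}[{\cite[Theorem~1.1]{KLN}}]\label{tmain}
Write $\bar i$ for the sign of $(-1)^i$, and let
$$
W^+=\sum_{i,j=1}^\infty\left(p_i^{\bar i}p^+_j\frac\p{\p p^{\bar i}_{i+j}}
+\hbar^{-2}p^{\bar i}_{i+j}\frac{\p^2}{\p p_i^{\bar i}\,\p p^+_j}\right)
+\sum_{i=1}^\infty\left(i\hbar^{-2}p^+_{2i}\frac{\p}{\p q_i}
+q_i\frac{\p}{\p p^+_{2i}}\right).
$$
Then
$$
\frac{\p H^{\R\circ}}{\p u}=W^+H^{\R\circ}.
$$
\end{theorem}

A function in ${\cal F}_0$ is a disjoint union of copies of three functions:
the identity of $\CP^1$ framed by the upper half-plane, the identity framed by
the lower half-plane, and the pair of spheres just mentioned. None of the three
has a nontrivial automorphism. This gives the initial condition, and hence
$$
H^{\R\circ}=e^{uW^+}H_0,\qquad H_0=e^{\hbar^2(p_1^++p_1^-)+\hbar^4q_1}.
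$$

Replacing $f$ by $-f$ negates the critical values and reverses the sign of
every real pole. So $H^{\R\circ}$ is invariant under the exchange
$p_k^+\leftrightarrow p_k^-$, and the companion equation of~\cite{KLN} follows.

\begin{corollary}
If $W^-$ is the image of $W^+$ under this exchange, then also
$\p H^{\R\circ}/\p u=W^-H^{\R\circ}$.
\end{corollary}

\section{Regluing real meromorphic functions}\label{sProof}

Joining two sheets crosswise along a slit is a construction as old as Riemann
surfaces. The idea of removing the real critical value next to infinity comes
from~\cite{N10,KLN}. Describing a real branch point by the preimage of a small
arc around it is due to Alexeevski and Natanzon~\cite{AN06}. We call the
components of this preimage strings, borrowing the physicists' picture of
open strings that break and join. For a Morse-theoretic account of cutting and
joining in the complex case, see~\cite{J13}.

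We use the following standard fact~\cite[Theorem~5.10]{F81}: a finite
unramified covering of a punctured disc is a disjoint union of coverings
$w\mapsto w^k$ by punctured discs. A missing fiber is therefore filled in
uniquely, by adding the centers of these discs. Isomorphisms and involutions
extend to the centers by the removable singularity theorem. Framings extend as
well, since a small punctured disc around a nonreal center has no real points
and so lies in one half.

Throughout this section we fix $m\ge0$ and put $c=c_{m+1}$.

\subsection{The switch}\label{sSwitch}

Let $f$ be a framed function with no critical values in the interval
$I=(c,+\infty)$. The components of $f^{-1}(I)$ will be called \emph{rays}. Each
is mapped homeomorphically onto~$I$, so $\tau$ either fixes a ray pointwise or
takes it to another ray. A ray has two sides: the \emph{upper bank}, where
${\rm Im}\,f>0$, and the \emph{lower bank}. A thin strip along a bank contains
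no real points, so each bank adjoins either $C^f$ or $\tau(C^f)$.

\begin{definition}
An unordered pair $P$ of distinct rays is \emph{admissible} if $\tau(P)=P$ and
exactly one of its two upper banks adjoins~$C^f$. To \emph{switch} $f$
along~$P$, remove the fibers over $c$ and~$\infty$ and cut along both rays.
Glue the upper bank of each to the lower bank of the other, matching equal
values of~$f$, and use $f$ as a local coordinate along the seams. Then fill in
the two fibers. We denote the resulting function by~$f_P$.
\end{definition}

The function $f_P$ is again real and framed. Indeed, $\tau$ exchanges upper
banks with lower ones, and $C^f$ with $\tau(C^f)$. So $C^f$ adjoins exactly one
upper bank~$\alpha$ and exactly one lower bank~$\beta$ of~$P$, and the other
two banks are $\tau\alpha$ and~$\tau\beta$. There are just two ways to glue the
upper banks to the lower ones:
\begin{equation}\label{eglue}
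{\rm(i)}\ \ \alpha\sim\beta,\ \ \tau\alpha\sim\tau\beta;
\qquad\qquad
{\rm(ii)}\ \ \alpha\sim\tau\alpha,\ \ \beta\sim\tau\beta.
\end{equation}
Both are $\tau$-invariant. In~(i), the first seam has $C^f$ on both sides and
is included in the framing, and the second seam is its conjugate. In~(ii), both
seams are real. Either gluing thus gives a framed function whose two seams form
an admissible pair.

The switch exchanges (i) and~(ii). Hence it is an involution on framed
functions with a marked admissible pair. It involves no choices, so it carries
isomorphisms to isomorphisms.

\begin{proposition}\label{pbij}
The map $(f,P)\mapsto f_P$ is a bijection from the isomorphism classes of
functions $f\in{\cal F}_m$ with a marked admissible pair to the isomorphism
classes in ${\cal F}_{m+1}$. Moreover, $\Aut(f,P)\cong\Aut(f_P)$.
\end{proposition}

\begin{proof}
The switch changes nothing outside the preimage of $[c,+\infty]$. If the sheets
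near~$c$ are labeled by the upper banks, then the switch multiplies the
monodromy around~$c$ by the transposition of the two marked sheets. So the
monodromy is trivial before the switch if and only if it equals this
transposition afterwards. In other words, our involution matches the pairs
$(f,P)$ having $f\in{\cal F}_m$ with the pairs $(g,Q)$ in which
$g\in{\cal F}_{m+1}$ and $Q$ is an admissible pair issuing from the critical
point over~$c$.

Exactly two rays issue from this point. So $Q$ is determined by~$g$ and is
preserved by $\Aut(g)$, and it only remains to see that $Q$ is always
admissible. The critical point is real. Choose a coordinate~$w$ there with
$g=c+w^2$; then $w\circ\tau=\pm\bar w$. The two rays are the half-axes $w>0$
and $w<0$, and they form a $\tau$-invariant pair. Their upper banks face the
first and the third quadrants. These quadrants lie on opposite sides of
$C^\tau$, which is one of the two coordinate axes, so exactly one of them lies
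in~$C^f$.
\end{proof}

For example, the switch turns the pair of conjugate spheres into the function
$c+z^2$. It turns two oppositely framed copies of the identity into $c-z^2$.

\subsection{The strings of a framed function}\label{sStrings}

Fix $r>\max(|c_1|,\dots,|c_{m+1}|)$. For $f$ in ${\cal F}_m$ or
${\cal F}_{m+1}$, consider the curve
$$
L(f)=\{x\in\overline{C^f}:\ |f(x)|=r\},
$$
oriented in the direction of increasing $\arg f$. Its components are the
\emph{strings} of~$f$. The \emph{length} of a string is the number of
half-turns that $f$ makes along it.

The set $|f|\ge r$ is a disjoint union of discs, one for each pole, and on each
disc $f=w^{-k}$ in a suitable coordinate. The disc of a nonreal pole lies in
$C^f$ or in $\tau(C^f)$. On the disc of a real pole, $\tau$ is the reflection
in a diameter, and $L(f)$ contains half of the boundary circle. Both $C^\tau$
and $L(f)$ are oriented as the boundary of $\overline{C^f}\cap\{|f|\le r\}$.
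Hence a point moving along $C^\tau$ towards a real pole enters its disc at the
start of the string. From there on $|f|$ increases, so the pole is positive
exactly when the string starts over~$+r$. The factors of $p_\mu$ therefore
correspond to the strings:
$$
\begin{array}{rcl}
p_k^\pm&\longleftrightarrow&\mbox{an open string of length $k$ starting over $\pm r$},\\[3pt]
q_k&\longleftrightarrow&\mbox{a closed string of length $2k$}.
\end{array}
$$
In particular, \emph{the strings starting over $r$ are the $p_j^+$, and the
strings ending over $r$ are the $p_i^{\bar i}$}.

\begin{proposition}\label{pop}
For each $f\in{\cal F}_m$ we have $\sum_P\wt(f_P)=W^+\wt(f)$, where $P$ runs
over the admissible pairs of~$f$.
\end{proposition}

\begin{proof}
Every ray has one point over~$r$. At $z=r$ the circle $|z|=r$ passes from the
lower half-plane to the upper one. So a real ray carries the start of a string
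if its upper bank adjoins~$C^f$, and the end of a string otherwise. An
admissible pair of real rays is thus a choice of one end and one start
over~$r$. A pair of conjugate nonreal rays is always admissible, since exactly
one of them lies in~$C^f$, and it amounts to an interior point of $L(f)$
over~$r$.

In the notation of~\eqref{eglue}, a piece of string arrives at~$\beta$ and a
piece leaves from~$\alpha$. Gluing~(i) connects them and gluing~(ii) does not.
Hence the curves $L(f_P)$ are obtained from $L(f)$ by making, once each, all
the moves of the following form: \emph{break a string at an interior point
over~$r$, or tie an end over~$r$ to a start over~$r$}. By the dictionary above,
these moves act on $p_\mu$ as follows.
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|l|c}
\mbox{move}&\mbox{operator}&\mbox{poles}\\ \hline
\mbox{break an open string into lengths $i$, $j$}
 &p_i^{\bar i}p_j^+\,\p/\p p_{i+j}^{\bar i}&+1\\
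\mbox{tie two strings of lengths $i$, $j$}
 &p_{i+j}^{\bar i}\,\p^2/\p p_i^{\bar i}\p p_j^+&-1\\
\mbox{break a closed string of length $2i$}
 &i\,p_{2i}^+\,\p/\p q_i&-1\\
\mbox{tie a string of length $2i$ to itself}
 &q_i\,\p/\p p_{2i}^+&+1
\end{array}
$$
Here the piece of length~$i$ precedes the piece of length~$j$. The derivatives
count the choices of a string, or of an ordered pair of distinct strings. The
factor~$i$ counts the points over~$r$ on a closed string of length~$2i$.

The last column gives the change in the number of poles on~$C$, where an open
string accounts for one pole and a closed string for two. By the
Riemann--Hurwitz formula,
$$
\chi(C)=\deg f+\#\{\mbox{poles}\}-m .
$$
The switch raises $m$ by one. So $\chi$ drops by~$2$ in the two middle rows and
is unchanged in the other two. With these powers of~$\hbar$, the four rows are
the four terms of~$W^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{tmain}}

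The group $\Aut(f)$ acts on the admissible pairs of~$f$. Its orbits are the
isomorphism classes $[f,P]$ lying over~$[f]$, and its stabilizers are the
groups $\Aut(f,P)$. Using Proposition~\ref{pbij}, the orbit--stabilizer formula
and Proposition~\ref{pop} in turn, we get
$$
H_{m+1}=\sum_{[f,P]}\frac{\wt(f_P)}{|\Aut(f,P)|}
=\sum_{[f]}\frac1{|\Aut(f)|}\sum_P\wt(f_P)=W^+H_m,
$$
where $f\in{\cal F}_m$. The switch preserves the degree, so by induction on~$m$
all these sums are finite in each degree. Neither $H_0$ nor $W^+$ depends on
the~$c_i$, so $H_m$ does not depend on them. Multiplying by $u^m/m!$ and
summing over~$m$ proves the theorem.\qed

\begin{remark}
The argument does not use the nature of the critical values other than~$c$. The
same recursion therefore holds if further ramification, not necessarily simple
or real, is prescribed over a finite conjugation-invariant subset of
$\C\setminus[c_1,+\infty)$. One takes $r$ large enough to enclose this subset
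and adds its contribution to the Riemann--Hurwitz formula. Only the initial
condition changes.
\end{remark}

\subsection{Comparison with known proofs}

The first proof in~\cite[Sec.~3]{KLN} quotes from~\cite{NSV02} a bijection
between functions and axiomatically defined graphs on surfaces, called
diagrams. It then treats five local transformations of diagrams, according to
the edges at the last critical point. All five are traces of the switch. On the
function itself they become a single operation, whose inverse needs no separate
construction.

The second proof~\cite[Sec.~4]{KLN} converts diagrams with numbered faces into
sequences of partial matchings. It identifies polynomials in $p_k^\pm,q_k$ with
the invariants of an algebra spanned by pairs of matchings, and computes a
multiplication operator there by cutting and joining chains. (These algebras
are studied further in~\cite{K24}.) The table in Sec.~\ref{sStrings} is the
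same elementary count, with strings in place of chains, and we claim no novelty
for it. The simplification is that Proposition~\ref{pbij} replaces the
classification by diagrams, their conversion into matchings, and the algebra.

Related cut-and-join rules for real double Hurwitz numbers without framings
were obtained from monodromy representations in~\cite{GMR} and from
decompositions of the target surface in~\cite{MR}.

\section*{Appendix}

Natanzon~\cite{N10} derived an equation for real functions without a framing,
on curves that need not be separating, from the topological field theory
of~\cite{AN06}. The switch gives this equation too, in the form stated in the
Appendix of~\cite{KLN}. We set $\hbar=1$.

Call every $\tau$-invariant pair of distinct rays admissible. Let $\alpha$ be
either of its upper banks, and let $\beta$ be the lower bank other than
$\tau\alpha$. The two gluings are still given by~\eqref{eglue}, and
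Proposition~\ref{pbij} holds with the same proof, less the check on the framing.

The strings are now the components of $\{|f|=r\}/\tau$, and they are not
oriented. Assign $q_i$ to a closed string of length~$2i$, assign $p_{2i-1}$ to
an open string of length $2i-1$, and assign $p_{2i}^\pm$ to an open string of
length~$2i$ with both endpoints over~$\pm r$. Let $\tilde H^{\R\circ}$ be the
resulting generating function. A switch either breaks a string at an interior
point over~$r$ or ties an unordered pair of endpoints over~$r$. The strings
$p_{2i}^-$, $p_{2i-1}$, $p_{2i}^+$ have $0$, $1$, $2$ such endpoints,
respectively. Hence $\p\tilde H^{\R\circ}/\p u=\tilde W\tilde H^{\R\circ}$ with
\begin{align*}
\tilde W={}&\sum_{i,j\ge1}\left(
p_{2i-1}p_{2j-1}\frac{\p}{\p p^-_{2i+2j-2}}
+p_{2i-1}p^+_{2j}\frac{\p}{\p p_{2i+2j-1}}
+p^+_{2i}p^+_{2j}\frac{\p}{\p p^+_{2i+2j}}\right)\\
&+\sum_{i,j\ge1}\left(
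\frac12p^-_{2i+2j-2}\frac{\p^2}{\p p_{2i-1}\,\p p_{2j-1}}
+2p_{2i+2j-1}\frac{\p^2}{\p p_{2i-1}\,\p p^+_{2j}}\right)\\
&+\sum_{i,j\ge1}2p^+_{2i+2j}\frac{\p^2}{\p p^+_{2i}\,\p p^+_{2j}}
+\sum_{i\ge1}\left(i\,p^+_{2i}\frac{\p}{\p q_i}+q_i\frac{\p}{\p p^+_{2i}}\right).
\end{align*}

\end{document}
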